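\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

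\title[Conics and cubics as covers of a line]{Compactified moduli spaces of conics and cubics in homogeneous varieties via covers of a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chung, Hong and Kiem related the Kontsevich, Simpson and Hilbert compactifications of the space of smooth rational curves of degree $d\le 3$ in a projective homogeneous variety by explicit blow-ups and blow-downs. We give a short proof which does not presuppose the case of projective space. Projection to a line exhibits stable maps and stable sheaves, locally, as two open subsets of one smooth affine variety modulo $GL(d-1)$. The blow-ups relating them are then read off from the weights of one-parameter subgroups.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=G/P$ be a complex projective homogeneous variety, with $G$ semisimple, and fix any embedding $X\subset\PP^r$. For $d=2,3$, the space $\bR$ of smooth rational curves of degree $d$ in $X$ is open in three projective moduli spaces. Its closures in them, with the reduced structure, are the following.

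\medskip
\noindent$\bullet$ \textbf{Hilbert compactification}: the closure $\bH$ in the Hilbert scheme $Hilb^{dm+1}(X)$.

\smallskip
\noindent$\bullet$ \textbf{Kontsevich compactification}: the closure $\bM$ in the space of stable maps of genus $0$ and degree $d$ \cite{FP}. It is the coarse space of the closure $\cM$ of $\bR$ in the proper Deligne--Mumford stack of stable maps.

\smallskip
\noindent$\bullet$ \textbf{Simpson compactification}: the closure $\bS$ in the space $Simp^{dm+1}(X)$ of stable sheaves \cite{HL}, where a curve $C$ is identified with $\cO_C$.

\medskip
To compare them we need three loci. Let $\Gamma^1_0\subset\cM$ consist of the maps whose image is a line, and let $\cM_1$ be the blow-up of $\cM$ along it, with exceptional divisor $\Gamma^1_1$. When $d=3$, let $\Gamma_0^2$ be the closure of the locus of maps whose image is a pair of distinct lines. The normal space of $\Gamma_0^1$ at a triple cover of a line $L$ is
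\[
\CC^2\otimes H^0(N_{L/X}(-1))=\CC^2\otimes\Ext^1_X(\cO_L,\cO_L(-1)),
\]
and we let $\Gamma^3_1\subset\Gamma^1_1$ be the locus of tensors of rank one. At each later stage $\Gamma^j_i$ denotes the proper transform of $\Gamma^j_{i-1}$, or its preimage or image if it is the locus being blown up or down.

For $X=\PP^r$ the next theorem is due to Kiem \cite{Kiem} when $d=2$ and to Chung and Kiem \cite{CK} when $d=3$. The general case is the main theorem of Chung, Hong and Kiem.

\begin{theo}[\cite{CHK}]\label{main}
Let $X\subset\PP^r$ be a projective homogeneous variety. Then $\bS$ is smooth and the following hold.
\begin{enumerate}
\item If $d=2$, then $\bH\cong\bS$. The blow-up of $\bM$ along $\Gamma^1_0$ is also the blow-up of $\bS$ along the smooth locus of sheaves supported on a line.
\item If $d=3$, then $\bS$ is obtained from $\bM$ by three weighted blow-ups, with centers $\Gamma^1_0,\Gamma^2_1,\Gamma^3_2$, followed by three weighted blow-downs, with exceptional divisors $\Gamma^2_3,\Gamma^3_4,\Gamma^1_5$.
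\item If $d=3$, then $\bH$ is the blow-up of $\bS$ along the smooth locus $\Delta$ of planar sheaves.
\end{enumerate}
\end{theo}

Here a weighted blow-up of varieties is the map on coarse spaces induced by a weighted blow-up of a smooth Deligne--Mumford stack (\S\ref{secw}). For some $X$ a center is empty or is a divisor.

The proof in \cite{CHK} writes $\bM$ as an $SL(2)$-quotient and constructs a morphism from a blow-up of $\bM$ to $\bS$ by elementary modifications of sheaves. It then contracts divisors in analytic neighborhoods and identifies the result with $\bS$. For $d=3$ its main steps refer to the arguments of \cite{CK}, which in turn use \cite{KM,PS,FT}. The proof given here needs no elementary modifications and no contraction criterion, and it takes no result from these papers. In particular it includes a proof for $X=\PP^r$.

\subsection{Outline of this paper}
A general linear projection makes a curve of degree $d$ a $d$-fold cover of $\PP^1$. The cover is given by a form $F$, and its map to $\PP^r$ is given by a line $l$ and a matrix $y$. In \S\ref{sec2} we show that the triples $(l,F,y)$ which map into $X$ form a smooth affine variety $U$. Stable maps and stable sheaves correspond to two explicit open subsets of $U$. Thus both ends of the comparison are smooth from the start, and only one transformation is needed to pass between them: the blow-up and blow-down attached to a $\Gm$-action (Lemma \ref{flip}).

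In \S\ref{sec3} we apply this once, for $d=2$. In \S\ref{sec41} we apply it three times, for $d=3$, and obtain the diagram
\[
\xymatrix@C=1.2em@R=1em{
&&&\cM_3\ar[dl]\ar[dr]\\
&&\cM_2\ar[dl]\ar[dr]&&\cM_4\ar[dl]\ar[dr]\\
&\cM_1\ar[dl]&&\cN&&\cM_5\ar[dr]&&\bH\ar[dl]\\
\cM&&&&&&\bS.}
\]
The auxiliary stack $\cN$ is needed only in charts, and the square above it is Cartesian. The last arrow $\bH\to\bS$ is treated in \S\ref{sec42} by means of four explicit equations.

Several of the ideas come from earlier work. Finite maps from curves were used as moduli by H\o nsen \cite{Ho} in the generically embedded case and by Alexeev and Knutson \cite{AK} in the reduced case. We drop both conditions. Heinrich, Skjelnes and Stevens \cite{HSS} proved that H\o nsen's space of cubics in $\PP^r$ is smooth and compared it with the Hilbert scheme, using \cite{PS,CK}. The description of triple covers by binary cubics goes back to Delone--Faddeev, Miranda and Deligne (see \cite{Mi,Wo}). For $X=\PP^1$, the coarse form of Proposition \ref{maps} is in \cite{KM}. Lemma \ref{flip} is a version of the basic wall-crossing of \cite{BP,Th,DH}, proved with extended Rees algebras as in \cite{QR,Wl}; compare also \cite{Dr}. Finally, it was Chung and Kiem \cite{CK} who observed that the middle four steps come from two GIT flips near $\Gamma^1_1$. What is added here is the common algebraic chart $U$, in which all six steps and the identification of the last space with $\bS$ can be seen directly for every $X$.

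\section{Preliminaries}\label{sec2}

\subsection{Properties of a projective homogeneous variety}
Items (2) and (3) below will be used only to show that $\Delta$ is smooth.

\begin{lemm}\label{hom}
\begin{enumerate}
\item $T_X$ is globally generated.
\item If $X$ is embedded by a complete linear system, its ideal is generated by quadrics.
\item The Hilbert scheme $F_2(X)$ of planes in $X$ is smooth.
\end{enumerate}
\end{lemm}

\begin{proof}
The action gives an exact sequence $0\to\cP\to\mathfrak g\otimes\cO_X\to T_X\to0$, which proves (1). Item (2) is a theorem of Kostant; see \cite{Ra}.

For (3) we argue directly (compare \cite{LM,Ka}). Write $X$ as a product of homogeneous spaces of simple groups, using $SO(7)$ rather than $G_2$ for a five-dimensional quadric. For a plane $\Pi\subset X$, the obstruction space $H^1(N_{\Pi/X})$ is a quotient of
\[
H^1(\Pi,T_X)\cong H^2(\Pi,\cP)\cong H^0(\Pi,\cP^\vee(-3))^\vee .
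\]
So it suffices to show that $H^0(L,\cP^\vee(-3))=0$ for every line $L\subset\Pi$. By semicontinuity and Borel's fixed point theorem, we may replace $L$ by a Schubert line in the closure of its $G$-orbit. Let $\alpha$ be the corresponding simple root. On this line $\cP^\vee$ is filtered by line bundles of degrees $0$ or $\langle\beta,\alpha^\vee\rangle$, with $\beta$ a root. These degrees are at most $2$, as required, unless $\alpha$ is the short simple root of a factor $G_2$. By our convention, that factor of $X$ would be the full flag variety. All curves in the class of $L$ would then be fibers of one $\PP^1$-bundle structure on $X$. This is impossible, since two lines in $\Pi$ meet.
\end{proof}

\subsection{Weighted blow-ups and $\Gm$-actions}\label{secw}
A \emph{weighted center} on a smooth variety or stack $Z$ is a sequence of ideals $I_k$, equal to $\cO_Z$ for $k\le0$ and away from $V(I_1)$, with the following local form along $V(I_1)$. There are functions $z_1,\dots,z_c$, forming part of a coordinate system and given weights $a_i>0$, such that $I_k$ is generated by the monomials in the $z_i$ of weight at least $k$. The \emph{weighted blow-up} is
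\[
\Bl_IZ=\Big[\Big(\Spec\bigoplus_{k\in\ZZ}I_k\tau^{-k}-V(I_k\tau^{-k}:k>0)\Big)\Big/\Gm\Big].
\]
Locally one substitutes $z_i=\tau^{a_i}z_i'$ with $z'\ne0$; see \cite{QR,Wl}. This stack is smooth, and $\beta:\Bl_IZ\to Z$ is proper. The exceptional divisor $D=\{\tau=0\}$ recovers the center:
\begin{equation}\label{push}
I_k=\beta_*\cO(-kD)\qquad(k\ge0).
\end{equation}
If all $a_i=1$ we get the ordinary blow-up. If $Z$ is a variety and all $a_i$ are equal, the coarse space is the ordinary blow-up.

To glue morphisms we use the following fact \cite[Proposition A.1]{FMN}. Given two morphisms from a normal to a separated Deligne--Mumford stack, an isomorphism between them over a dense open substack extends uniquely.

Now let a linear algebraic group $K$ act on a smooth affine scheme $Z=\Spec R$ of finite type. A central one-parameter subgroup $\lambda$ of $K$ gives a grading $R=\bigoplus R_a$. For $k>0$ let $I_k^\pm$ be the ideal generated by all $R_{\pm a}$ with $a\ge k$, and put $Z^\pm=V(I_1^\pm)$. In terms of homogeneous generators of $R$, the ideal $I_k^+$ is generated by the monomials of weight at least $k$ in the generators of positive weight, and similarly for $I_k^-$.

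\begin{lemm}\label{flip}
The sequences $I^+$ and $I^-$ are weighted centers; in particular $Z^\pm$ are smooth. There is an isomorphism
\[
\Bl_{I^+}[(Z-Z^-)/K]\cong\Bl_{I^-}[(Z-Z^+)/K]
\]
which matches the exceptional divisors and is the identity outside them. The same holds if $Z$ merely has a $K$-invariant affine morphism to a scheme.
\end{lemm}

\begin{proof}
At a $\lambda$-fixed point choose homogeneous local coordinates $z_i\in R$. The Taylor series of $h\in R_a$ involves only monomials of weight $a$. Hence, at this point, $I_k^+$ is generated by the monomials of weight at least $k$ in those $z_i$ which have positive weight. This equality of homogeneous ideals persists on a $\lambda$-invariant neighborhood. One neighborhood serves for all $k$, since only the values up to the largest weight of a generator of $R$ need checking. Such neighborhoods cover $Z^+$, because every $\lambda$-orbit in $Z^+$ has a fixed point in its closure. So $I^+$ is a weighted center, and likewise $I^-$.

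The algebra $\bigoplus I_k^+\tau^{-k}\subset R[\tau^{\pm1}]$ is generated by $\tau$ and the elements $h'=h\tau^{-\max(a,0)}$ with $h\in R_a$. The automorphism $h\mapsto h\tau^a$ of $R[\tau^{\pm1}]$ sends $h'$ to $h\tau^{\min(a,0)}$. It therefore carries this algebra onto $\bigoplus I_k^-\tau^{-k}$. In the common spectrum, consider the open set where some $h'$ with $a>0$ and some $h'$ with $a<0$ are nonzero. Both blow-ups are quotients of this set by $K\times\Gm$. The two actions differ by a group automorphism $(g,t)\mapsto(g\lambda(t)^{\pm1},t)$, so the quotients agree. Everything commutes with inverting invariant functions, which gives the last assertion.
\end{proof}

\subsection{Curves as covers of a line}\label{secc}
Let $\cC$ be the stack of flat families of finite maps $f:C\to X$ whose fibers satisfy
\[
h^0(\cO_C)=1,\qquad \chi(f^*\cO(m))=dm+1.
\]
Note that $H^1(\cO_C)=0$. Choose coordinates $x_0,x_1,z_1,\dots,z_n$ on $\PP^r$ and let $\pi=(x_0:x_1)$ be the projection to $\PP^1$. A superscript $\pi$ denotes the open substack of maps which avoid $\{x_0=x_1=0\}$. As the coordinates vary, the $\cC^\pi$ cover $\cC$. Put
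\[
V=\langle x_0,x_1\rangle,\qquad E=\CC^{d-1}.
\]

For $f\in\cC^\pi$, the algebra $A=(\pi f)_*\cO_C$ has no torsion, as $h^0(A)=1$. So it is locally free of rank $d$, and its trace-free part has no cohomology. Thus
\[
A=\cO_{\PP^1}\oplus E\otimes\cO_{\PP^1}(-1),
\]
and the same holds for families, locally on the base. The multiplication is given by an arbitrary element $F$ of a vector space $W$, as follows.

If $d=2$ and $e$ spans $E$, then $F=e^2\in W=\Sym^2V$.

If $d=3$, then $W=\Sym^3E^\vee\otimes\det E\otimes V$ and $F(e)=1\wedge e\wedge e^2$. Write
\[
F(\xi e_1+\eta e_2)=b_0\xi^3+b_1\xi^2\eta+b_2\xi\eta^2+b_3\eta^3,\qquad b_i\in V.
\]
With $u=e_1-b_1/3$ and $w=e_2+b_2/3$, the multiplication table is
\begin{equation}\label{table}
u^2=b_0(w-b_2)-b_1u,\qquad uw=-b_0b_3,\qquad w^2=b_2w-b_3(u+b_1).
\end{equation}
This is the classical parametrization of cubic algebras, valid over any base \cite{Mi,Wo}. Indeed, a basis of $A/\cO$ lifts uniquely to elements $u,w$ with $uw\in\cO$, and associativity says exactly that the constant terms are those in \eqref{table}. By a \emph{root of multiplicity $m$} of $F$ we mean a point of the projective line $\PP E$ at which the $V$-valued form $F$ vanishes to order $m$. If $F=0$, every point counts as a multiple root.

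The map $f$ is recovered from the sections $f^*z_i=l_i+y_i$ in $H^0(A(1))=V\oplus E$. Therefore
\[
\cC^\pi=[U/GL(E)],
\]
where $U\subset V^n\times W\times E^n$ is the closed subscheme of triples $(l,F,y)$ such that
\begin{equation}\label{eqU}
\Phi(x_0,x_1,l_1+y_1,\dots,l_n+y_n)=0\quad\text{in }H^0(A(\deg\Phi))
\end{equation}
for all forms $\Phi$ vanishing on $X$.

\begin{lemm}\label{smooth}
$U$ is smooth.
\end{lemm}

\begin{proof}
Let $T\subset T'$ be a small extension of local Artin schemes, and take a $T$-point of $U$. Lifting $F$ arbitrarily extends the curve to a flat curve $C'$ over $T'$. The obstruction to extending $f$ to a map $C'\to X$ lies in $H^1(f^*T_X)$, computed on the closed fiber. This group vanishes, since $T_X$ is globally generated and $H^1(\cO_C)=0$. The extension is an object of $\cC^\pi$, and the basis of $E$ lifts to it.
\end{proof}

\begin{prop}\label{maps}
The stack of stable maps to $X$ of genus $0$ and degree $d$ which avoid $\{x_0=x_1=0\}$ is the open substack of $[U/GL(E)]$ where
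\[
F\neq0\quad(d=2),\qquad\qquad F\text{ has no multiple root}\quad(d=3).
\]
The identification is by Stein factorization.
\end{prop}

\begin{proof}
The map $f$ is stable if and only if $g=\pi f$ is. Since $\pi$ is an affine morphism, lifting $g$ to $X$ is the same as lifting $\Spec g_*\cO_C\to\PP^1$. So we may assume $X=\PP^1$. For $d=2$ no component is contracted, and the stable maps are the double covers $e^2=F$ with $F\ne0$.

Let $d=3$. By stability, $\omega_C\otimes g^*\cO(1)$ has nonnegative degree on each component, and its total degree is $1$. A component on which it has degree $0$ has one node and is mapped isomorphically by $g$. This line bundle has no $H^1$, and its sections form a pencil without base points. Together with $g$, the pencil embeds $C$ in $\PP E\times\PP^1$ as a divisor $\{F=0\}$ of bidegree $(3,1)$.

Conversely, for $F\neq 0$ the divisor $\{F=0\}$ is the graph of a map $\PP E\to\PP^1$ plus one line $\{e\}\times\PP^1$ for each root $e$, counted with multiplicity. It gives a stable map exactly when $F$ lies in the set $W^\circ$ of forms without multiple roots. By adjunction the two constructions are inverse to each other, also in families. Hence the stack of stable maps is
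\[
[\PP W^\circ/PGL(E)]=[W^\circ/GL(E)].
\]

It remains to identify $g_*\cO_C$ with the algebra $A$ of $F$, equivariantly over $W^\circ\times\PP^1$. The Koszul sequence of the divisor shows that $g_*\cO_C$ is an extension of $\cO(-1)^{\oplus2}$ by $\cO$ and commutes with base change. Scalar cubics with three distinct zeros form one orbit. They correspond to the algebra $\CC^3$, and the zeros are the classes of its three primitive idempotents. So $\Spec A$ and $\{F=0\}$ are canonically isomorphic where the discriminant is nonzero.

The total space $\{F=0\}$ is smooth, being open in a vector bundle over $\PP E\times\PP^1$. Sections of $A$ are integral over $\cO$, and hence are regular on it. This gives a map of algebras $A\to g_*\cO_C$. On each $\{F\}\times\PP^1$ it is a generic isomorphism between vector bundles of the same degree, so it is an isomorphism.
\end{proof}

Let $\cS\subset\cC$ be the locus where $f$ is a closed immersion away from finitely many points.

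\begin{prop}\label{sheaves}
\begin{enumerate}
\item $\cS^\pi$ is the open substack of $[U/GL(E)]$ where
\begin{align*}
&y\ne0&&(d=2),\\
&\text{the $y_i$ span $E$, or $F(y_i)\ne0$ for some $i$}&&(d=3).
\end{align*}
\item The assignment $f\mapsto f_*\cO_C$ is a monomorphism $\cS\to Simp^{dm+1}(X)$. In particular $\cS$ is a smooth separated scheme.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The condition is that the $y_i$ generate the algebra $A$ at the generic point of $\PP^1$. For $d=3$, a single element $e$ does so exactly when $1\wedge e\wedge e^2\ne0$.

(2) The sheaf $f_*\cO_C$ is pure. A subsheaf with $\chi\ge1$ has a section, so it contains $1$ and has finite colength. As $\chi(f_*\cO_C)=1$, it is the whole sheaf. Thus $f_*\cO_C$ is stable.

Suppose two families over $T$ give the same map to the Simpson space. Their sheaves are then isomorphic locally on $T$, and after rescaling the isomorphism sends $1$ to $1$. Where $\cO_{X\times T}\to f_*\cO_C$ is onto, such an isomorphism is unique and multiplicative. Both properties therefore hold over a fiberwise dense open subset of $\PP^1\times T$. They hold everywhere because $A$ is locally free.
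\end{proof}

Since $\cC$ is smooth, the closure of $\bR$ in it is a union of connected components. From now on we discard the other components of $\cC$, $U$ and $\cS$. Then $\bR$ is dense in $\cC$ and $\cS$, and Proposition \ref{maps} describes $\cM^\pi$. A proper monomorphism is a closed immersion, so we obtain the following.

\begin{coro}\label{proper}
If $\cS$ is proper, then $\cS=\bS$.
\end{coro}

\section{Comparison result for $d=2$}\label{sec3}

The group $GL(E)=\Gm$ acts on $(l,F,y)$ with weights $(0,-2,1)$. Thus $U^+=\{y=0\}$ and $U^-=\{F=0\}$, and
\[
\cM^\pi=[(U-U^-)/\Gm],\qquad \cS^\pi=[(U-U^+)/\Gm].
\]
In $\cM^\pi$ the locus $y=0$ is $\Gamma^1_0$, the image being the line $z_i=l_i$. In $\cS^\pi$ the locus $F=0$ consists of the double lines. By Lemma \ref{flip} both loci are smooth, and $\cM_1^\pi$ is the blow-up of $\cS^\pi$ along the second one with all weights equal to $2$.

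Pass to coarse spaces. The resulting isomorphisms are the identity on $\bR$, so they glue. Hence the coarse space $\bM_1$ of $\cM_1$ is the ordinary blow-up of $\cS$ along the double lines. It is also the ordinary blow-up of $\bM$ along $\Gamma_0^1$, since the stabilizer there is $\{\pm1\}$ and acts by scalars on the normal space.

As the image of $\bM_1$, the scheme $\cS$ is proper, so $\cS=\bS$. Finally, $y\ne0$ means that $f$ is a closed immersion. So $\cS\to Hilb^{2m+1}(X)$ is a proper monomorphism as well, and $\cS=\bH$. We have proved part (1) of Theorem \ref{main}.

\begin{theo}
For $d=2$, the variety $\bS\cong\bH$ is smooth. Its blow-up along the smooth locus of sheaves supported on a line is the blow-up of $\bM$ along $\Gamma^1_0$.
\end{theo}

\section{Comparison results for $d=3$}

\subsection{Comparison of $\bM$ and $\bS$}\label{sec41}
The scalars in $GL(E)$ act on $(l,F,y)$ with weights $(0,-1,1)$. By Lemma \ref{flip}, the subschemes $\{y=0\}$ and $\{F=0\}$ of $U$ are smooth. The first gives $\Gamma^1_0\subset\cM$. The second gives the locus $\Gamma^1_6\subset\cS$ where $C$ is the first infinitesimal neighborhood of a line in some $\PP^3$. Let $\cM_5$ be the blow-up of $\cS$ along $\Gamma^1_6$.

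We first place $\cM_1$ and $\cM_5$ in a common chart. Let $\widetilde U$ be the closure, in $\CC\times V^n\times W\times E^n$, of
\[
\{(s,l,F,y): s\ne0,\ (l,F,sy)\in U\}=\{(s,l,F,y): s\neq0,\ (l,sF,y)\in U\}.
\]
As in the proof of Lemma \ref{flip}, this smooth variety is the deformation of $U$ to the normal bundle of $\{y=0\}$, and also to that of $\{F=0\}$. Let $K=GL(E)\times\Gm$ act on it, the second factor by $(s,y)\mapsto(t^{-1}s,ty)$. The two blow-ups are the open substacks of $[\widetilde U/K]$ given by
\begin{equation}\label{opens}
\begin{aligned}
\cM_1^\pi:&\quad y\ne0,\text{ and $F$ has no multiple root};\\
\cM_5^\pi:&\quad F\ne0,\text{ and the $y_i$ span $E$ or some }sF(y_i)\ne0 .
\end{aligned}
\end{equation}
In both, the exceptional divisor is $s=0$. Reducing \eqref{eqU} modulo $(y)^2$ shows that the smooth divisor $\{s=0\}\subset\widetilde U$ has the equations
\begin{equation}\label{normal}
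\Phi(x_0,x_1,l)=0,\qquad \sum_i\frac{\partial\Phi}{\partial z_i}(x_0,x_1,l)\,y_i=0 .
\end{equation}
These say that $l$ defines a line $L\subset X$ and that $y\in E\otimes H^0(N_{L/X}(-1))$. So $\Gamma^3_1$ is the locus where $s=0$ and $y$ has rank one. Note that \emph{$F$ does not occur in \eqref{normal}}.

Next we shrink the group. For an index $j$, consider the open subset of $\widetilde U$ where $y_j$ is nonzero and is not a multiple root of $F$. These subsets cover both stacks in \eqref{opens}, because a nonzero $F$ has at most one multiple root. Moving $y_j$ to $e_1$, we write the quotient of this subset as $[Y/B]$. Here
\[
Y=\{(s,l,F,y)\in\widetilde U: y_j=e_1,\ (b_0,b_1)\ne0\}
\]
is smooth, and the stabilizer $B\subset K$ of $e_1$ projects isomorphically onto the upper triangular subgroup of $GL(E)$. Put
\[
y_i=p_ie_1+q_ie_2,\qquad \varphi(\xi)=F(\xi e_1+e_2)=b_0\xi^3+b_1\xi^2+b_2\xi+b_3 .
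\]
The unipotent subgroup $\Ga\subset B$ acts by $\varphi(\xi)\mapsto\varphi(\xi-\kappa)$ and $p\mapsto p+\kappa q$. The element $\mathrm{diag}(\alpha,\beta)$ multiplies $s,q,b_i$ by $\alpha,\ \beta/\alpha,\ \alpha^{i-2}\beta^{1-i}$. This gives the following weights.
\begin{equation}\label{weights}
\begin{array}{l|ccccccc}
&l,p&s&q&b_0&b_1&b_2&b_3\\ \hline
\lambda_2(t)=\mathrm{diag}(1,t)&0&0&1&1&0&-1&-2\\
\lambda_3(t)=\mathrm{diag}(t,t^2)&0&1&1&0&-1&-2&-3
\end{array}
\end{equation}
Define four $B$-invariant closed subsets of $Y$ by
\begin{gather*}
Y_2^+=\{q=0,\ b_0=0\},\qquad Y_3^+=\{q=0,\ s=0\},\\
Y_m^-=\{\varphi\text{ has a root of multiplicity}\ge m\}\qquad(m=2,3).
\end{gather*}
A superscript $\circ$ will denote the part of a space lying over the chart $(\pi,j)$. By \eqref{opens},
\[
\cM_1^\circ=[(Y-Y_2^-)/B],\qquad \cM_5^\circ=[(Y-Y_2^+-Y_3^+)/B].
\]
We go from one to the other through
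\[
\cN=[(Y-Y_2^+-Y_3^-)/B].
\]

\begin{prop}\label{two}
The loci $Y_2^+$ in $\cM_1^\circ$ and $Y_3^+$ in $\cN$ are smooth. There are weighted centers supported on $Y_2^-$ in $\cN$ and on $Y_3^-$ in $\cM_5^\circ$ such that
\[
\cM_2^\circ:=\Bl_{Y_2^+}\cM_1^\circ\cong\Bl_{Y_2^-}\cN,\qquad
\cM_4^\circ:=\Bl_{Y_3^+}\cN\cong\Bl_{Y_3^-}\cM_5^\circ ,
\]
where the blow-ups along $Y_m^+$ are ordinary. In $\cM_1^\circ$, the locus $Y_m^+$ is $\Gamma^m_1$.
\end{prop}

\begin{proof}
We eliminate $\Ga$ by completing the cube or the square. Let $\psi_3=\varphi$, and let $\psi_2$ be the Hessian
\[
\psi_2=(\varphi')^2-\tfrac32\varphi\varphi''=(b_1^2-3b_0b_2)\xi^2+(b_1b_2-9b_0b_3)\xi+(b_2^2-3b_1b_3),
\]
with coefficients in $\Sym^2V$. Fix $m$ and write $\psi_m=c_0\xi^m+c_1\xi^{m-1}+\cdots$. If $\varphi$ has a root $\xi_0$ of multiplicity exactly $m$, then
\begin{equation}\label{power}
\psi_m=c_0(\xi-\xi_0)^m,\qquad c_0\ne0.
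\end{equation}
Let $\Omega_m=\{c_0\ne0\}\subset Y$. Then $\Omega_2$ contains $Y_2^+$ and $Y_2^--Y_3^-$, and misses $Y_3^-$. Likewise $\Omega_3$ contains $Y_3^-$ and $Y_3^+-Y_2^+$, and misses $Y_2^+$. So it suffices to construct each isomorphism over $\Omega_m$ and extend it by the identity.

The group $\Ga$ fixes $c_0$ and replaces $c_1$ by $c_1-m\kappa c_0$. For a linear functional $\ell$, its action on $\{\ell(c_0)\ne0\}$ therefore has the cross-section $\ell(c_1)=0$. This cross-section is affine and invariant under the diagonal torus $\mathbb T$. Thus $Z=\Omega_m/\Ga$ is a smooth scheme, the point $[c_0]$ defines an invariant affine morphism from $Z$ to a projective space, and $[\Omega_m/B]=[Z/\mathbb T]$.

Apply Lemma \ref{flip} to $Z$, $\mathbb T$ and $\lambda_m$. The ring of a cross-section is generated by the coordinates in \eqref{weights} and by $\ell(c_0)^{-1}$, which has weight $0$. The generators of positive weight all have weight $1$, and they define $Y_m^+$. Those of negative weight vanish exactly when $0$ is an $m$-fold root of $\varphi$. On the cross-section any $m$-fold root equals $0$, by \eqref{power}, so they define $Y_m^-$. This proves the smoothness and the isomorphisms.

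We have already seen that $Y_3^+$ gives $\Gamma^3_1$. For $s\ne0$, Proposition \ref{sheaves} shows that $Y_2^+$ gives the stable maps whose image is not a line and has a multiply covered component. These are the maps onto a pair of distinct lines. It remains to see that no component of $Y_2^+$ lies in $\{s=0\}$. Such a component would contain a $\lambda_2$-fixed point of $Z$. There we can take $s$ as one of the homogeneous coordinates in the proof of Lemma \ref{flip}. Since $s$ has weight $0$, it does not vanish identically on $Z^+$ near that point.
\end{proof}

\begin{lemm}\label{square}
The stack $\cM_3^\circ=\cM_2^\circ\times_\cN\cM_4^\circ$ is the blow-up of $\cM_2^\circ$ along $\Gamma^3_2$, which is smooth. It is also a weighted blow-up of $\cM_4^\circ$, with exceptional divisor $\Gamma^2_3$.
\end{lemm}

\begin{proof}
The weighted center $Y_2^-$ is generated by the components of $\varphi'(\xi_0)$ in weight $1$ and of $\varphi(\xi_0)$ in weight $2$, where $\xi_0=-\ell(c_1)/(2\ell(c_0))$. These depend on $F$ alone. So $Y_2^-$ is the inverse image of a weighted center on an open subset of $W$, namely the one obtained by running the preceding argument with $W$ in place of $Y$. On the other hand, $Y_3^+\to W$ is smooth, because $F$ does not occur in \eqref{normal}.

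Hence, wherever the two centers $Y_2^-$ and $Y_3^+$ meet in $\cN$, they are defined by disjoint subsets of one coordinate system. The fiber product of their blow-ups is then the blow-up of either one along the inverse image of the other center. That inverse image is smooth and equals the proper transform.
\end{proof}

It remains to glue. The successive blow-ups $\cM_3\to\cM_2\to\cM_1\to\cM$ along $\Gamma^1_0$, $\Gamma^2_1$ and $\Gamma^3_2$ are defined globally, and we have shown that their centers are smooth. On each chart we have proper surjective morphisms
\[
\cM_3^\circ\longrightarrow\cM_4^\circ\longrightarrow\cM_5^\circ
\]
which are the identity on $\bR$. Since $\cM_5$ is separated, the composites glue to a surjective morphism $\rho:\cM_3\to\cM_5$. The substack $\cM_3^\circ$ is dense in $\rho^{-1}(\cM_5^\circ)$ and proper over $\cM_5^\circ$, so it equals $\rho^{-1}(\cM_5^\circ)$.

By \eqref{push}, the ideals $\rho_*\cO(-k\Gamma^3_3)$ restrict on each chart to the weighted center $Y_3^-$. They therefore form a weighted center on $\cM_5$. Its blow-up $\cM_4$ is separated and is covered by the $\cM_4^\circ$. The same argument, with $\cM_4$ and $\Gamma^2_3$ in place of $\cM_5$ and $\Gamma^3_3$, gives a weighted blow-up $\cM_3\to\cM_4$.

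Finally, $\cS$ is the image of the proper stack $\cM_3$, so $\cS=\bS$ by Corollary \ref{proper}. Passing to coarse spaces gives part (2) of Theorem \ref{main}.

\begin{theo}
For $d=3$, the variety $\bS$ is smooth. It is obtained from $\bM$ by weighted blow-ups along $\Gamma^1_0,\Gamma^2_1,\Gamma^3_2$, followed by weighted blow-downs of $\Gamma^2_3,\Gamma^3_4,\Gamma^1_5$.
\end{theo}

\begin{rema}
The proof also gives the weights. In Lemma \ref{flip}, the weights of $I^-$ are, up to sign, the nonzero weights on the tangent space of $Z^+$ at a fixed point. On $\{y=0\}$ and on $Y_3^+$ the form $F$ varies freely. On $Y_2^+$ the coefficients $b_2,b_3$ vary freely, since for $b_0=0$ the elements $1,e_1$ span a subalgebra which depends only on $b_1$. Each cross-section removes one coordinate of weight $-1$. By \eqref{weights}, the three blow-downs have fibers $\PP(1,2,2)$, $\PP(1,2,2,3,3)$ and $\PP^7$. These are the fibers used in the computation of Betti numbers in \cite[\S5]{CHK}.
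\end{rema}

\subsection{Comparison of $\bS$ and $\bH$}\label{sec42}
If the $y_i$ span $E$, then $f$ is a closed immersion whose image spans a $\PP^3$. Near any other point of $\bS$ we may renumber and choose the basis of $E$ so that $y_1=e_1$ and $b_0\neq0$. Write $y_i=p_ie_1+q_ie_2$ as before. After a linear change depending on the point of $\bS$, we have coordinates $x_0,x_1,u,v_2,\dots,v_n$ on $\PP^r$ such that
\[
f^*u=u,\qquad f^*v_i=q_iw
\]
in the notation of \eqref{table}. The locus $\Delta$ of planar sheaves is $q_2=\dots=q_n=0$, and we give it this scheme structure. By \eqref{table}, the subalgebra of $A$ generated by the coordinates is spanned by $1$, $u$, $b_0w$ and the $q_iw$. Therefore
\begin{equation}\label{coker}
\pi_*\operatorname{coker}(\cO_{X\times\bS}\to f_*\cO_C)\cong\cO_{\PP^1\times\bS}(-1)/(b_0,q_2,\dots,q_n).
\end{equation}
The direct image of this sheaf on $\bS$ is a line bundle on $\Delta$. Hence the scheme $\Delta$ is well defined and depends only on $X$ and $\cO_X(1)$.

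\begin{lemm}
$\Delta$ is smooth.
\end{lemm}

\begin{proof}
We may embed $X$ by the complete linear system, so that it is cut out by quadrics. A family $T\to\bS$ lies in $\Delta$ exactly when it factors through a family of planes $\Pi$, and then $\Pi=\{v_2=\dots=v_n=0\}$. Since $b_0$ is not a zero divisor, $1,u,u^2$ are independent over $\cO_T[x_0,x_1]$. So a quadric which vanishes on $C$ vanishes on $\Pi$, and $\Pi\subset X\times T$.

Thus $\Delta$ is a union of components of a locally trivial bundle over $F_2(X)$. The fiber is the scheme $\cS$ of Proposition \ref{sheaves} for $\PP^2$, with no components discarded. The fiber is smooth by that proposition, and the base is smooth by Lemma \ref{hom}.
\end{proof}

The next statement is proved for $\PP^3$ in \cite{FT,HSS}, by means of Fitting ideals. The use of a $\PP^3$ containing the curve follows \cite{CK}.

\begin{prop}
The inclusion of $\bR$ extends to a closed immersion
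\[
h:\Bl_\Delta\bS\to Hilb^{3m+1}(\PP^r).
\]
\end{prop}

\begin{proof}
Outside the exceptional divisor, $f$ is a closed immersion and $h(f)=f(C)$ defines a monomorphism. Near a point of that divisor write $q_i=q\nu_i$, where $q$ is its local equation and the $\nu_i$ have no common zero. After a linear change of the $v_i$, one of them, say $v$, satisfies $f^*v=qw$, and the others pull back to zero. The others define a family of three-spaces $\Sigma\subset\PP^r$, with coordinates $x_0,x_1,u,v$. Since $\Sigma$ records $(\nu_2:\dots:\nu_n)$, a morphism to $\Bl_\Delta\bS$ is determined by $f$ and $\Sigma$.

Define $\cZ\subset\Sigma$ by the forms
\begin{align*}
Q_1&=b_0v-q(u^2+b_1u+b_0b_2),& Q_2&=uv+qb_0b_3,\\
Q_3&=v^2-qb_2v+q^2b_3(u+b_1),& \delta&=u^3+b_1u^2+b_0b_2u+b_0^2b_3 .
\end{align*}
For $q\ne0$, the $Q_i$ are the relations \eqref{table} and $\delta$ follows from them, so the fiber is $f(C)$. For $q=0$, the ideal is $(b_0v,uv,v^2,\delta)$, with quotient
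\[
\CC[x_0,x_1,u]/(\delta)\ \oplus\ v\cdot\CC[x_0,x_1,u]/(b_0,u).
\]
This ideal is saturated. It defines a plane cubic with an embedded point at $b_0=u=v=0$, and the Hilbert polynomial is again $3m+1$. As the base is reduced, $\cZ$ is flat, and it defines $h$.

The morphism $h$ is proper, so it suffices to show that it is injective on points and on tangent vectors. Embedded points occur exactly on the exceptional divisor, and only points there need checking. Let $\cZ_0$ be the image of such a point. It spans a three-space $\Sigma_0$ and consists of a cubic $D$ in a plane $\Pi=\{v_0=0\}\subset\Sigma_0$ with an embedded point $o$. Let $T$ be $\Spec\CC$ or $\Spec\CC[\epsilon]/(\epsilon^2)$, and take any $T$-point of the blow-up with $\cZ=\cZ_0\times T$. We show that $\cZ_0$ determines it.

The linear equations of $\Sigma$ vanish on $\cZ_0\times T$, so $\Sigma=\Sigma_0\times T$. Each quadric in $\Sigma_0$ through $\cZ_0$ is $v_0$ times a linear form vanishing at $o$. At the closed point of $T$ we have $Q_3=v^2$, so $v$ is proportional to $v_0$ there. Hence $x_0,x_1,u$ are coordinates on $\Pi\times T$, and $Q_1$ vanishes on $\Pi\times T$. The coefficient of $u^2$ gives $q=0$, and then $v$ vanishes on $\Pi\times T$.

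So $f$ maps into $\Pi\times T$, where $\delta$ defines $D\times T$ and $(b_0,u)$ defines $o\times T$. By \eqref{coker} we have an exact sequence
\[
0\to\cO_{D\times T}\to f_*\cO_C\to\cO_{o\times T}\to0 .
\]
It does not split on the closed fiber, because $f_*\cO_C$ is pure. The resolution $\cO_\Pi(-3)\to\cO_\Pi$ of $\cO_D$ gives $\Ext^1_\Pi(\cO_o,\cO_D)=\CC$. The extension class is thus a unit of $\cO_T$, and $f_*\cO_C$ is the constant family given by the unique nonsplit extension. This determines the map $T\to\bS$, as required.
\end{proof}

The image of $h$ is reduced and contains $\bR$ as a dense subset, so it is $\bH$. This gives part (3) and completes the proof of Theorem \ref{main}.

\begin{theo}
For $d=3$, the variety $\bH$ is the blow-up of the smooth variety $\bS$ along the smooth locus $\Delta$ of planar sheaves.
\end{theo}

\end{document}
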